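# The Power of Foresight in Network Optimization: Backpressure Matches Every Offline Schedule with a Constant Factor More Buffer

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how much a queueing network can gain from learning its statistics, or even from knowing its entire future. For networks with finitely many states and actions, the answer is at most a constant factor in buffer size. Fix any state sequence and any schedule, chosen in hindsight, whose backlog never exceeds $b\ge 1$. We prove that the unmodified Backpressure algorithm, with a parameter $V=\Theta(b)$, has backlog $O(b)$ and at every time has a cumulative cost *no larger* than that of the schedule. There is no error term, and no probabilistic, slackness or uniqueness assumption. The standard sample-path analysis loses order $b/V$ in every slot. As one consequence, Max-Weight routing is stable for adversarial multicommodity traffic in critically loaded dynamic networks. The constant factor is polynomial for single-commodity networks and exponential in the number of queues in general. We show that no online policy avoids the exponential, and that no online policy achieves the exact comparison for quadratic costs.

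## 1 Introduction

Suppose that a controller runs a network of queues. In each slot it observes a state, chooses an action and pays a cost. It wants low cost and short queues, and it does not know how the states are generated. The standard solution is Backpressure [2, 3]. For i.i.d. states and a parameter $V$, its average cost is within $O(1/V)$ of optimal and its backlog is $O(V)$. Accuracy $\epsilon$ therefore seems to require a backlog, and a convergence time, of order $1/\epsilon$. Huang, Liu and Hao [1] reduced both by learning the optimal Lagrange multiplier. They asked what information and learning can fundamentally achieve, and left the limit of convergence open.

We approach this question by comparing Backpressure with the best-informed controller possible, one that sees the whole state sequence in advance. Every network with finitely many states and actions has a constant $C$ with the following property. If any schedule keeps its backlog below $b\ge1$ and pays $\hat f(t)$ in slot $t$, then Backpressure with a suitable $V=\Theta(b)$ satisfies

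$$\sum_{t<T} f(t)\le \sum_{t<T}\hat f(t)\quad\text{and}\quad \|q(T)\|\le Cb\qquad\text{for every } T.$$

This holds on every sample path, so it covers Markovian, non-stationary and adversarial states alike. Our contributions are the following.

- **Exact comparison.** We prove the statement above, with explicit constants (Theorem 1). It extends to arbitrary time windows and to schedules with unbounded backlog (Theorem 3). For single-commodity networks with integer costs, the constants are polynomial (Theorem 2).

- **Consequences.** The per-slot loss in universal scheduling [8] vanishes once $V$ is a large enough multiple of the frame length (Corollary 1). Local multicommodity routing is stable with no spare capacity (Corollary 2). With finite action sets, Backpressure matches the learning algorithms of [1] and converges in polylogarithmic time (Corollary 3).

- **Limits.** With $r\ge2$ queues, zero costs and integer rates at most $\Delta$, the best factor of any online policy is $\Theta(\Delta^r)$ for fixed $r$, and Backpressure attains it (Theorem 4). With a quadratic cost, no finite factor suffices (Theorem 5).

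Section 2 gives examples and reviews earlier work. Sections 3–5 fix the notation, the model and the algorithm. Section 6 constructs a new Lyapunov function, which Sections 7 and 8 use to analyze performance and convergence. Section 9 contains the lower bounds, and Section 10 concludes. Proofs are in the appendices.

## 2 Motivating Examples

**Wireless Networks.** A base station chooses users and power levels from a finite menu, and minimizes energy. Mobility makes any fixed channel distribution doubtful. The system simulated in [1] has such a finite menu.

**Dynamic Routing.** Packets with many destinations enter a network whose link capacities change arbitrarily. Each link forwards the commodity with the largest backlog differential. One wants bounded queues whenever some routing achieves them.

**Energy and Supply Networks.** One good moves between storage sites over links with changing prices and capacities. Forecasts and larger stores both reduce cost. One wants to know how much storage a perfect forecast is worth.

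**Earlier Solutions.** For i.i.d. states, the $[O(\epsilon),O(1/\epsilon)]$ tradeoff has been improved by modifying Backpressure [4, 5] and by adding learning [1, 6]. For one link with a nondegenerate arrival rate, Neely [7] showed that no modification is needed, since Backpressure itself achieves logarithmic backlog. That is the closest stochastic precedent for our result.

For arbitrary sample paths, Neely [8] compared Backpressure with policies that see $W$ slots ahead and balance their traffic in each frame. The loss is $O(W/V)$ per slot. Tracking algorithms [9, 10] handle such frame-based benchmarks by replaying decisions computed in hindsight. Liang and Modiano [9] also study benchmarks restricted only by their peak backlog, as ours are. Their upper bounds grow polynomially with the horizon. Giving the online algorithm more resources than its benchmark is an idea of Sleator and Tarjan [11].

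For adversarial routing, local balancing is known to be stable when there is spare capacity [12, 15, 16]. At critical load it is known to be stable for one commodity [13, 14], for a two-commodity load-balancing model [14], and for fixed traffic in a fixed network [15]. To our knowledge, the general critical case was open. Sharifnassab, Tsitsiklis and Golestani [17] prove a different sample-path bound, on the distance between Max-Weight and its fluid model for a fixed set of schedules.

**Related Techniques.** Our Lyapunov function is related to the perceptron cycling theorem [18, 19], to invariant regions for error diffusion [20], and to greedy vector balancing [21]. These results show that greedy steps from a finite set stay bounded. The idea of handling nested subspaces at increasing scales comes from that literature. In qualitative form, our backlog bound is a perceptron cycling statement about the difference of two backlog vectors. The main new point is the cost comparison, which needs affine hyperplanes and a drift inequality with no error term. Theorem 4 adapts the invariant-set argument for balancing games of Bárány [22].

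## 3 Notations

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the maximum norm, and $e_j$ for the $j$th unit vector. The positive part $[\cdot]^+$ and the order $\succeq$ are coordinatewise. The quantity $\operatorname{vol}(a_1,\dots,a_k)$ is the square root of the Gram determinant, and equals $1$ when $k=0$. It is at most $\prod_i\|a_i\|$. For linearly independent integer vectors it is at least $1$.

## 4 System Model and Problem Formulation

### 4.1 Network State

We use the model of [1] without its probabilistic assumptions. There are $r$ queues. The states $S(0),S(1),\dots$ form an arbitrary sequence, and $S(t)$ is revealed at the start of slot $t$.

### 4.2 The Cost, Traffic, and Service

An action $x\in\mathcal X^{(s)}$ in state $s$ has cost $f(s,x)$, arrival vector $A(s,x)$ and service vector $\mu(s,x)$. Its *net input* is $z=A-\mu$, and we assume $\|z\|\le B$ for a constant $B>0$. The backlog evolves as

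$$q(t+1)=[q(t)+z(t)]^+,\qquad q(0)=0. \tag{1}$$

Let $Y_s\subset\mathbb R\times\mathbb R^r$ be the convex hull of the *outcomes* $y=(f,z)$ available in state $s$.

**Assumption 1.** There is a finite set $\mathcal D\subset\mathbb R\times\mathbb R^r$ such that every $Y_s$ is a polytope, and each of its edges is parallel to a member of $\mathcal D$. ◇

This holds whenever there are finitely many states and actions. It also allows bounded real-valued exogenous arrivals, which only translate $Y_s$. It is in force everywhere except in Theorem 5.

We enlarge $\mathcal D$ so that $\mathcal D=-\mathcal D$ and $(0,e_j)\in\mathcal D$ for all $j$. Write its members as $d=(c,a)$, and define

$$\kappa\triangleq 3^r\max\frac{\|a_1\|\cdots\|a_k\|}{\operatorname{vol}(a_1,\dots,a_k)},\qquad \Lambda\triangleq\max_{a\neq0}\frac{|c|}{\|a\|}.$$

The first maximum is over lists from $\mathcal D$ in which $a_1,\dots,a_k$ are linearly independent. The network is *$D$-integral* if $\mathcal D$ consists of integer vectors of norm at most $D$. In that case $\kappa\le(3D)^r$ and $\Lambda\le D$.

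### 4.3 Problem Formulation

A *competitor* is any sequence of outcomes $(\hat f(t),\hat z(t))\in Y_{S(t)}$, with backlog $\hat q(t)$ given by (1). It may depend on the whole state sequence, and may time-share actions within a slot. An *online policy* uses only the states seen so far and its own random choices.

Given $b$, we seek an online policy with backlog $O(b+B)$ that costs no more than any competitor with backlog at most $b$.

## 5 The Backpressure Algorithm

**Backpressure** [2, 3]. In slot $t$, choose an action that minimizes $Vf+q(t)\cdot z$, breaking ties arbitrarily. ◇

The case $V=0$ is Max-Weight. Implementations often use thresholds or outdated backlogs, and the next definition covers these.

**Definition 1.** Let $E\ge0$. A policy is *$E$-accurate* if the following holds in every slot. For each $\hat y\in Y_{S(t)}$, the difference $y(t)-\hat y$ is a nonnegative combination of vectors $(c,a)\in\mathcal D$ that satisfy

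$$Vc+a\cdot q(t)\le E\|a\|. \qquad ◇ \tag{2}$$

Backpressure is $0$-accurate. To see this, let $y$ be a minimizing vertex of $Y_{S(t)}$. Then $y-\hat y$ is a nonnegative combination of the vectors $y-y'$, where $y'$ ranges over the neighboring vertices. Each of these is a positive multiple of a member of $\mathcal D$ that satisfies (2) with $E=0$. Any other minimizer is a convex combination of minimizing vertices.

By the same argument, Backpressure is $E$-accurate when it uses a backlog estimate within distance $E$ of $q(t)$.

## 6 A Lyapunov Function without Error Terms

### 6.1 Intuition

Let $w(t)=q(t)-\hat q(t)$. The natural Lyapunov function is $\frac12\|w\|^2$, with gradient $w$. Backpressure is optimal for the weight vector $q$, but perhaps not for $w$. This mismatch causes the usual loss of order $b/V$ per slot.

Under Assumption 1, however, the optimal actions depend only on the position of the weight vector relative to finitely many hyperplanes. A mismatch arises only when one of them passes between $q$ and $w$. We then round $w$ onto that hyperplane, where the actions concerned are tied.

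Two requirements remain. Rounding onto one hyperplane must not carry $w$ across another. The rounded vector must also be a subgradient of a single function, so that the drift telescopes. We meet both by giving each intersection of hyperplanes a bonus that grows quickly with its codimension.

### 6.2 The Construction

Fix $v\ge0$ and $\delta>0$. Each $d=(c,a)\in\mathcal D$ with $a\ne0$ defines a hyperplane $H_d=\{u:vc+a\cdot u=0\}$. A *flat* is $\mathbb R^r$ or a nonempty intersection of these hyperplanes.

A *basis* of a flat $L$ is a list $d_1,\dots,d_k$ such that $a_1,\dots,a_k$ are linearly independent and $L=\bigcap_i H_{d_i}$. Thus $k$ is the codimension of $L$. Put

$$\rho_L\triangleq 3^k\delta\max_{\text{bases of }L}\frac{\|a_1\|\cdots\|a_k\|}{\operatorname{vol}(a_1,\dots,a_k)},$$

so that $\delta\le\rho_L\le\kappa\delta$. Define

$$\Phi(w)\triangleq\tfrac12\|w\|^2+\tfrac12\max_L\big[\rho_L^2-\operatorname{dist}(w,L)^2\big]. \tag{3}$$

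Let $G(w)$ be the orthogonal projection of $w$ onto a flat that attains the maximum. These objects appear only in the analysis.

**Lemma 1.** There is a constant $K\ge\kappa$, depending only on $\mathcal D$, such that the following holds whenever $v=0$ or $v\ge K\delta$. The function $\Phi$ is convex, $G(w)$ is a subgradient of $\Phi$ at $w$, and:

(a) $\frac12\|w\|^2\le\Phi(w)\le\frac12\|w\|^2+\frac12\kappa^2\delta^2$, and $\|G(w)-w\|\le\kappa\delta$.

(b) If $(c,a)\in\mathcal D$, $\|u-w\|\le\delta$ and $vc+a\cdot u\le0$, then $vc+a\cdot G(w)\le0$.

(c) $G_j(w)\le0$ when $w_j\le0$, and $G_j(w)\ge0$ when $w_j\ge0$. Hence $G(0)=0$, and $0$ minimizes $\Phi$.

For a $D$-integral network one can take $K=(3D)^{r+1}$. ◇

*Proof.* See Appendix A. ∎

Property (c) takes care of the boundary in (1).

**Lemma 2.** Let $\Phi$ be any convex function with a choice of subgradients $G$ that satisfies (c). Then

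$$\Phi(w(t+1))-\Phi(w(t))\le G(w(t+1))\cdot\big(z(t)-\hat z(t)\big). \qquad ◇$$

*Proof.* See Appendix B. ∎

## 7 Performance Analysis

### 7.1 Comparison with Offline Schedules

The following is our main result.

**Theorem 1.** Take any state sequence, any time $T$, and any competitor with $\|\hat q(t)\|\le b$ for all $t\le T$. Then Backpressure has the following properties.

1. If $V\ge K(b+B)$, then
$$\sum_{t=0}^{T-1}f(t)\le\sum_{t=0}^{T-1}\hat f(t).$$
2. For every $V\ge0$,
$$\|q(T)\|\le b+\kappa\,(b+B+\Lambda V).$$

Both statements hold for every $E$-accurate policy, with $B+E$ in place of $B$. ◇

*Proof.* See Appendix B. ∎

With $V=K(b+B)$, a single run of Backpressure therefore matches all such competitors at all times. For a $D$-integral network, its backlog is at most $(3D)^{2r+2}(b+B)$.

### 7.2 Lookahead Policies and Critical Load

Divide time into frames of $W$ slots. Call a competitor *$W$-balanced* if its total net input over each frame is $\preceq0$. The lookahead policies of [8] have this property.

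**Corollary 1.** Every $W$-balanced competitor has backlog at most $2\sqrt r\,WB$. Hence, if $V\ge K(2\sqrt r\,W+1)B$, the cumulative cost of Backpressure never exceeds that of any $W$-balanced competitor. ◇

*Proof.* See Appendix C. ∎

Next consider routing, with zero costs and $V=0$. There is a queue for each node $n$ and each destination $i\ne n$, and we set $e_{i,i}=0$. An adversary chooses bounded arrivals and bounded link capacities in every slot.

A link from $n$ to $n'$ divides its capacity among *options*. Idling has net input $o=0$, and forwarding commodity $i$ has net input $o=e_{n',i}-e_{n,i}$ per unit of capacity. An undirected link has the options of both directions.

A *local balancing rule* lets each link use only options whose differential $-q(t)\cdot o$ is within $E$ of the largest. Max-Weight routing is the case $E=0$. A larger constant $E$ allows links to idle at small differentials, so that they never draw on an empty queue.

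**Corollary 2.** If some competitor keeps $\|\hat q(t)\|\le b$ for all $t$, then every local balancing rule satisfies

$$\|q(t)\|\le b+9^r(b+B+E)\quad\text{for all }t.$$

In particular, the queues are bounded if the traffic of each frame of $W$ slots can be routed as a multicommodity flow within the total link capacities of that frame. No spare capacity is needed. ◇

*Proof.* See Appendix C. ∎

### 7.3 Single-Commodity Networks

Suppose that one commodity moves over links with arbitrary bounded capacities and integer unit prices, both of which may vary in time. Then each $Y_s$ is a translate of a sum of segments, one per link, and the next theorem applies.

**Theorem 2.** Suppose that every $(c,a)\in\mathcal D$ has $c\in\mathbb Z$, $|c|\le c_{\max}$, and $a$ of the form $0$, $\pm e_i$ or $e_i-e_j$. Here $B$ need only bound $\|z\|_\infty$. Let a competitor satisfy $\|\hat q(t)\|_\infty\le b$ for $t\le T$. If $V>8r(b+B)$, then Backpressure satisfies

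$$\sum_{t<T}f(t)\le\sum_{t<T}\hat f(t),\qquad \|q(T)\|_\infty\le b+r\big(3(b+B)+c_{\max}V\big). \qquad ◇$$

*Proof.* See Appendix D. ∎

For $b\ge B$ and $c_{\max}\ge1$, a perfect forecast is thus worth at most a factor $O(r^2c_{\max})$ in storage.

## 8 Convergence Time Analysis

We now allow any time window, any backlogs at its start, and any competitor. Write $\beta(t)\triangleq\|\hat q(t)\|+B$.

**Theorem 3.** Let $V>0$ and $t_1<t_2$. Let $q(t_1),\hat q(t_1)\succeq0$ be arbitrary, and put $m=\|q(t_1)-\hat q(t_1)\|$. Then Backpressure satisfies

$$\sum_{t=t_1}^{t_2-1}\big(f(t)-\hat f(t)\big)\le m+\frac{m^2}{V}+\frac{4\kappa B}{V}\sum_{t=t_1+1}^{t_2}\beta(t)\,\mathbf 1\{\beta(t)>V/K\}. \qquad ◇$$

*Proof.* See Appendix E. ∎

Apart from the initial term, the bound charges only the slots in which the competitor's backlog exceeds $V/K-B$.

In the setting of Theorem 1, with $V=K(b+B)$, the excess cost on any window is $O(b+B)$. This holds even against a competitor with buffer $b$ that is designed for that window alone. After any change in the environment, the average excess is therefore below $\epsilon$ within $O((b+B)/\epsilon)$ slots.

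We can also use a learning algorithm as the competitor. As in [1], suppose that the states are i.i.d., that $|f|\le f_{\max}$, and that some stationary randomized policy has mean net input at most $-\eta_0<0$ at every queue. Let $f^*_{\rm av}$ be the optimal average cost.

**Corollary 3.** Suppose that for each small $\epsilon$ some policy has average cost at most $f^*_{\rm av}+O(\epsilon)$, and that for some $\theta=\theta(\epsilon)\ge0$ its backlog satisfies

$$\limsup_{T\to\infty}\frac1T\sum_{t<T}\Pr\{\|\hat q(t)\|>\theta+h\}\le Ce^{-\eta h}\quad\text{for all }h\ge0,$$

where $C,\eta>0$ do not depend on $\epsilon$. Then Backpressure has average cost at most $f^*_{\rm av}+O(\epsilon)$ for some $V=O(\theta+\log(1/\epsilon))$. ◇

*Proof.* See Appendix E. ∎

Under the hypotheses of [1], the algorithm OLAC meets these conditions with $\theta=O(\log^2(1/\epsilon))$ [1, Theorem 2 and Appendix E]. The convergence time in [1] is the time for $q(t)$ to come within a constant distance of the optimal multiplier. For Backpressure its mean is $O(V)$ [1, Theorem 4], and the average backlog is also $O(V)$ [3].

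With finite action sets, Backpressure therefore achieves the tradeoff of OLAC and converges in time $O(\log^2(1/\epsilon))$. The bound proved with learning in [1] is $O(\epsilon^{-2/3}\log(1/\epsilon))$. The familiar $\Theta(1/\epsilon)$ for Backpressure comes from choosing $V=1/\epsilon$, which is far larger than these networks need.

## 9 Limits of Online Control

The constant in Theorem 1 is exponential in $r$. No use of memory, learning or randomization avoids this.

**Theorem 4.** Let $r\ge2$ and $\Delta\ge1$ be integers. There is a network with zero costs, finitely many states, at most two actions per state, and net inputs in $\{-\Delta,\dots,\Delta\}^r$, with the following property. For every positive integer multiple $b$ of $\Delta$ and every online policy,

$$\sup\ \max_j\mathbb E\,q_j(T)\ \ge\ \frac{(\Delta+1)^r}{32}\,b.$$

The supremum is over all $T$ and all state sequences on which some competitor keeps $\|\hat q(t)\|_\infty\le b$. ◇

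*Proof.* See Appendix F. ∎

Every zero-cost network with such net inputs is $2\Delta\sqrt r$-integral. For $b\ge\Delta$, Theorem 1 bounds the backlog of Max-Weight by $3\sqrt r\,(6\Delta\sqrt r)^r\,b$. For fixed $r$, the best online factor over this class is therefore $\Theta(\Delta^r)$, and Max-Weight attains it.

Assumption 1 cannot be dropped, even with one queue and two states.

**Theorem 5.** Consider one queue with arrivals in $\{0,1\}$ and service $\mu\in[0,1]$ at cost $\mu^2$. Suppose that an online policy keeps $\mathbb E\,q(t)\le Q$ for every arrival sequence and every $t$, where $Q\ge1$. Then, for arbitrarily large $T$, there are an arrival sequence and a competitor with backlog at most $2$ such that

$$\mathbb E\sum_{t<T}\big(f(t)-\hat f(t)\big)\ge\frac{T}{720\,Q^2}-2Q. \qquad ◇$$

*Proof.* See Appendix G. ∎

## 10 Conclusion

In a network with finitely many states and actions, Backpressure with a constant factor more buffer costs no more than any schedule chosen in hindsight. This bounds the benefit of every form of learning and prediction at once. Such information can still improve the constant factor, and it can matter more when costs are curved.

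Our comparison concerns peak backlog and backlog tails. We do not claim a constant-factor comparison for mean backlog or for the delay of individual packets. It remains open which networks beyond those of Theorem 2 admit a polynomial factor.

## Appendix A – Proof of Lemma 1

**Convexity and (a).** Equation (3) can be written as

$$\Phi(w)=\max_L\ \max_{p\in L}\big[p\cdot w-\tfrac12\|p\|^2+\tfrac12\rho_L^2\big].$$

So $\Phi$ is a maximum of affine functions, and the maximizing point $p=G(w)$ is a subgradient. The flat $\mathbb R^r$ shows that the maximum in (3) is positive. A maximizing flat therefore satisfies $\operatorname{dist}(w,L)\le\rho_L\le\kappa\delta$. This gives (a).

**A flat and a hyperplane.** Let $L$ be a flat, with a basis $d_1,\dots,d_k$ that attains the maximum defining $\rho_L$. Let $H=H_d$, with $d=(c,a)$, be a hyperplane that does not contain $L$. Let $P$ be the orthogonal projection onto $\{a_1,\dots,a_k\}^\perp$, and put $\sigma=\|Pa\|/\|a\|$.

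*Case $\sigma>0$.* Then $L'=L\cap H$ is a flat with basis $d_1,\dots,d_k,d$, and

$$\operatorname{vol}(a_1,\dots,a_k,a)=\operatorname{vol}(a_1,\dots,a_k)\,\|Pa\|.$$

Also, the function $u\mapsto vc+a\cdot u$ has gradient $Pa$ within $L$. These two facts give

$$\rho_{L'}\ge\frac{3\rho_L}{\sigma},\qquad \operatorname{dist}(p,L')=\frac{\operatorname{dist}(p,H)}{\sigma}\quad\text{for }p\in L. \tag{4}$$

*Case $\sigma=0$.* Then $L$ is parallel to $H$ and disjoint from it. This is impossible when $v=0$, since both then contain the origin. For $v>0$, the whole arrangement is the one for $v=1$ scaled by $v$. It has finitely many such pairs, and $\rho_L\le\kappa\delta$. We can therefore choose $K\ge\kappa$ so that $v\ge K\delta$ implies, for every such pair,

$$\operatorname{dist}(L,H)\ge3\rho_L. \tag{5}$$

For a $D$-integral network we make this choice explicit. Write $a=\sum_i\lambda_ia_i$ and $\xi=c-\sum_i\lambda_ic_i$. On $L$ we have $vc+a\cdot u=v\xi$, so $\xi\ne0$. Since $d-\sum_i\lambda_id_i=(\xi,0)$, the integer vectors $d_1,\dots,d_k,d$ are linearly independent, and

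$$1\le\operatorname{vol}(d_1,\dots,d_k,d)=|\xi|\operatorname{vol}(a_1,\dots,a_k).$$

Hence

$$\operatorname{dist}(L,H)=\frac{v|\xi|}{\|a\|}\ge\frac{v}{D\operatorname{vol}(a_1,\dots,a_k)},\qquad \rho_L\le\frac{(3D)^r\delta}{\operatorname{vol}(a_1,\dots,a_k)}.$$

So $K=(3D)^{r+1}$ gives (5), and this $K$ is at least $\kappa$.

**Proof of (b).** Let $L$ be the maximizing flat used to define $p=G(w)$, and let $h=\|w-p\|\le\rho_L$. Suppose that

$$vc+a\cdot u\le0<vc+a\cdot p.$$

Then $a\ne0$, the hyperplane $H=H_{(c,a)}$ does not contain $L$, and the segment from $u$ to $p$ meets $H$. Therefore

$$\operatorname{dist}(p,H)\le\|p-u\|\le h+\delta\le2\rho_L.$$

By (5) we must have $\sigma>0$. By Pythagoras' theorem and (4),

$$\rho_{L'}^2-\operatorname{dist}(w,L')^2\ \ge\ \frac{9\rho_L^2}{\sigma^2}-h^2-\frac{4\rho_L^2}{\sigma^2}\ >\ \rho_L^2-h^2.$$

This contradicts the choice of $L$.

**Proof of (c).** Apply (b) with $u=w$ and $(c,a)=\pm(0,e_j)$. ∎

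## Appendix B – Proofs of Lemma 2 and Theorem 1

Throughout, $G$ stands for $G(w(t+1))$.

*Proof of Lemma 2.* Write (1) as $q(t+1)=q(t)+z(t)+\nu$. Here $\nu\succeq0$, and $\nu_j>0$ only if $q_j(t+1)=0$. In that case $w_j(t+1)\le0$, so $G_j\le0$. Hence $G\cdot\nu\le0$.

Define $\hat\nu$ in the same way for the competitor. If $\hat\nu_j>0$, then $w_j(t+1)\ge0$, so $G\cdot\hat\nu\ge0$. The subgradient inequality at $w(t+1)$ now gives

$$\Phi(w(t+1))-\Phi(w(t))\le G\cdot\big(z(t)-\hat z(t)+\nu-\hat\nu\big)\le G\cdot\big(z(t)-\hat z(t)\big). \qquad ∎$$

*Proof of Theorem 1.* We treat an $E$-accurate policy. By (1), $\|q(t+1)-q(t)\|\le B$, so

$$\|w(t+1)-q(t)\|\le\|\hat q(t+1)\|+B. \tag{6}$$

For $t<T$ the right side is at most $b+B$. Fix such a $t$, and write $y(t)-\hat y(t)$ as a nonnegative combination of vectors $(c,a)$ that satisfy (2).

**Part 1.** Use Lemma 1 with $v=V$ and $\delta=V/K\ge b+B+E$. For each $(c,a)$ in the combination, put $u=q(t)-Ea/\|a\|$, or $u=q(t)$ if $a=0$. Then $Vc+a\cdot u\le0$ by (2), and $\|u-w(t+1)\|\le\delta$ by (6). Lemma 1(b) gives $Vc+a\cdot G\le0$. Taking the combination,

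$$V\big(f(t)-\hat f(t)\big)+G\cdot\big(z(t)-\hat z(t)\big)\le0.$$

With Lemma 2, this becomes

$$V\big(f(t)-\hat f(t)\big)+\Phi(w(t+1))-\Phi(w(t))\le0. \tag{7}$$

Sum over $t<T$. Since $w(0)=0$ minimizes $\Phi$, the claim follows.

**Part 2.** Use Lemma 1 with $v=0$ and $\delta=b+B+E+\Lambda V$. For each $(c,a)$ in the combination with $a\neq0$, (2) gives $a\cdot q(t)\le(E+\Lambda V)\|a\|$. The point

$$u=q(t)-(E+\Lambda V)\,a/\|a\|$$

therefore satisfies $a\cdot u\le0$ and $\|u-w(t+1)\|\le\delta$. So $a\cdot G\le0$, and hence $G\cdot(z(t)-\hat z(t))\le0$.

By Lemma 2, $\Phi(w(t))$ is nonincreasing for $t\le T$. By Lemma 1(a),

$$\tfrac12\|w(T)\|^2\le\Phi(w(T))\le\Phi(0)\le\tfrac12\kappa^2\delta^2.$$

Thus $\|q(T)\|\le b+\kappa\delta$. ∎

## Appendix C – Proofs of Corollaries 1 and 2

*Proof of Corollary 1.* Iterating (1) gives

$$\hat q_j(t)=\max_{0\le s\le t}\sum_{\tau=s}^{t-1}\hat z_j(\tau). \tag{8}$$

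Complete frames contribute at most $0$ to the sum, and at most $2W$ slots remain. So $\hat q_j(t)\le2WB$ for each $j$. Now apply Theorem 1. ∎

*Proof of Corollary 2.* Let $\mathcal D$ consist of the vectors $\pm(0,e_j)$ and all vectors $(0,o-o')$, where $o\ne o'$ are options of the same link. Each edge of a sum of polytopes is parallel to an edge of a summand, so Assumption 1 holds. The vectors in $\mathcal D$ are integral, with norms between $1$ and $3$. Hence $\kappa\le9^r$.

Consider a link of capacity $\chi$. Suppose that the rule gives fractions $\alpha_o$ of it to the options, and that a competitor gives fractions $\hat\alpha_o$. Their net inputs differ by

$$\chi\sum_{o,o'}\alpha_o\hat\alpha_{o'}(o-o').$$

If $\alpha_o>0$ and $o'\ne o$, then $q(t)\cdot(o-o')\le E\le E\|o-o'\|$. Exogenous arrivals cancel in the difference. Summing over links shows that the rule is $E$-accurate, and Part 2 of Theorem 1 gives the bound.

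For the last claim, spread each link's flow over the slots of the frame in proportion to its capacities. By flow conservation, the resulting competitor is $W$-balanced. Its backlog is bounded by Corollary 1. ∎

## Appendix D – Proof of Theorem 2

**Cost.** We replace (3) by a function adapted to these hyperplanes. For $p\in\frac12\mathbb Z^r$, let $k(p)$ be the number of non-integer coordinates. Put

$$\Phi_1(w)=\max_{p\in\frac12\mathbb Z^r}\Big[p\cdot w-\tfrac12\|p\|^2+\frac{(k(p)-r/2)^2}{16r}\Big].$$

This function is convex, and a maximizer $p$ is a subgradient at $w$.

Let $I$ be the set of non-integer coordinates of $p$, and put $k=|I|$ and $s_i=\operatorname{dist}(w_i,\mathbb Z)$. For $i\in I$, the coordinate $p_i$ is a point of $\mathbb Z+\frac12$ nearest to $w_i$. For $i\notin I$ it is a nearest integer. Since $\frac12s_i^2-\frac12(\frac12-s_i)^2=\frac12(s_i-\frac14)$, the set $I$ maximizes

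$$\sum_{i\in I}\tfrac12\big(s_i-\tfrac14\big)+\frac{(|I|-r/2)^2}{16r}.$$

Put $\tau=\frac14-\frac{2k-r}{8r}\in[\frac18,\frac38]$. Removing or adding one index cannot improve $I$, so

$$s_i\ge\tau+\tfrac1{8r}\quad(i\in I),\qquad s_i\le\tau-\tfrac1{8r}\quad(i\notin I). \tag{9}$$

For each integer $n$, let $\phi$ take the value $n$ on $[n-\tau,n+\tau]$ and the value $n+\frac12$ on $(n+\tau,n+1-\tau)$. By (9), $p_i=\phi(u_i)$ for all $i$ whenever $\|u-w\|_\infty<1/(8r)$.

The function $\phi$ is nondecreasing, fixes $0$, and commutes with integer shifts. It therefore preserves each inequality $c+u_i-u_j\le0$ and $c\pm u_i\le0$ with $c\in\mathbb Z$.

It follows that $\Phi(w)=V^2\Phi_1(w/V)$ has properties (b) and (c) of Lemma 1 with $v=V$, where the distance condition in (b) becomes $\|u-w\|_\infty<V/(8r)$. Inequality (6) also holds in the maximum norm. The proof of Part 1 of Theorem 1 now applies with $u=q(t)$.

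**Backlog.** We control the total backlog of every set of queues, an idea used in [14]. Put $h=3(b+B)+c_{\max}V$ and

$$\Psi(w)=\max_{I\subseteq\{1,\dots,r\}}\Big[\sum_{i\in I}w_i-h\sum_{l=1}^{|I|}(r+1-l)\Big].$$

The indicator vector $G$ of a maximizing set $I$ is a subgradient. With $k=|I|$, removing or adding one index shows that

$$w_i\ge h(r+1-k)\ge h\quad(i\in I),\qquad w_j\le h(r-k)\quad(j\notin I).$$

In particular, $G$ satisfies (c).

Take $w=w(t+1)$ with $t<T$, and let $(c,a)\in\mathcal D$ satisfy $a\cdot G>0$. Then $a=e_i$ or $a=e_i-e_j$, with $i\in I$ and $j\notin I$. So $a\cdot w\ge h$, and

$$a\cdot q(t)\ge h-2(b+B)>c_{\max}V.$$

Such a vector violates (2) with $E=0$. Therefore $G\cdot(z(t)-\hat z(t))\le0$. Lemma 2 gives $\Psi(w(T))\le\Psi(0)=0$. Taking $I=\{i\}$ yields $w_i(T)\le rh$ for each $i$. ∎

## Appendix E – Proofs of Theorem 3 and Corollary 3

*Proof of Theorem 3.* Use Lemma 1 with $v=V$ and $\delta=V/K$. If $\beta(t+1)\le\delta$, then (7) holds as before.

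Otherwise, we use the Backpressure inequality $V(f(t)-\hat f(t))+q(t)\cdot(z(t)-\hat z(t))\le0$. By Lemma 2, Lemma 1(a) and (6), the left side of (7) is then at most

$$\big(G(w(t+1))-q(t)\big)\cdot\big(z(t)-\hat z(t)\big)\le2B\big(\kappa\delta+\beta(t+1)\big)\le4\kappa B\,\beta(t+1).$$

Sum over the window. With $w=w(t_1)$, the boundary terms satisfy

$$\Phi(w)-\Phi(w(t_2))\le\Phi(w)-\Phi(0)\le G(w)\cdot w\le m(m+\kappa\delta)\le m(m+V).$$

The last step uses $K\ge\kappa$. Dividing by $V$ completes the proof. ∎

*Proof of Corollary 3.* Run both policies on the same states, with $V\ge1$. Call slot $t$ *bad* if $\beta(t+1)>V/K$, and *good* otherwise. A bad slot has excess cost at most $2f_{\max}$.

Apply Theorem 3 to each maximal run of good slots before $T$. A run that starts at time $0$ has $m=0$. Any other run starts at $t+1$ for a bad slot $t$. Then $\|\hat q(t+1)\|\le\beta(t+2)\le V$, so $m\le\|q(t+1)\|+V$. Hence

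$$\sum_{t<T}\big(f(t)-\hat f(t)\big)\le\sum_{t<T}\mathbf 1\{t\text{ is bad}\}\Big[2f_{\max}+\frac{2(\|q(t+1)\|+V)^2}{V}\Big]. \tag{10}$$

Comparing Backpressure with the stationary policy that has slack $\eta_0$ gives

$$\mathbb E\big[\|q(t+1)\|^2\mid\text{past}\big]\le\|q(t)\|^2+B^2+4Vf_{\max}-2\eta_0\|q(t)\|.$$

So $\|q(t)\|$ has drift at most $-\eta_0/2$ above a level that is $O(V)$, and its increments are at most $B$. By Hajek's drift theorem [23], its excess over that level has an exponential tail, uniformly in $t$ and $V$. Thus $\sup_t\mathbb E\|q(t)\|^4=O(V^4)$.

Apply the Cauchy–Schwarz inequality to (10). For $V\ge 2K(\theta+B)$, the average excess cost is

$$O\big(Ve^{-\eta(V/K-B-\theta)/2}\big)=O\big(Ve^{-\eta V/(4K)}\big).$$

This is $O(\epsilon)$ when $V$ is a large enough constant multiple of $\theta+\log(1/\epsilon)$. ∎

## Appendix F – Proof of Theorem 4

**The network.** Let $\mathcal A$ be the set of integer vectors $a$ with

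$$1\le a_1\le\Delta,\qquad -\Delta\le a_2\le-1,\qquad \gcd(a_1,a_2)=1,\qquad -\Delta\le a_j\le0\ \ (j\ge3).$$

For each $a\in\mathcal A$ there are two states. The *choice* state offers the net inputs $0$ and $a$. The *forced* state offers only $-a$.

Let $n=b/\Delta$. A *round* consists of $n$ choice slots for some $a$, followed either by $n$ forced slots for $a$ or by none. The competitor chooses $a$ throughout if the forced slots follow, and $0$ otherwise. Its cumulative net input stays in $[0,b]$ in the first coordinate and in $[-b,0]$ in the others. By (8), $\|\hat q(t)\|_\infty\le b$.

**The reachable set.** Fix an online policy. Let $\mathcal R$ be the set of vectors $\mathbb E\,q$ at the ends of all finite lists of rounds. We may assume that $\mathcal R$ is bounded, since otherwise the theorem holds. Put $Q=\sup_{u\in\mathcal R}u_1$.

Take a list that ends at $u\in\mathcal R$, and append a round for $a$. Let $\alpha$ be the expected fraction of its choice slots in which the policy chooses $a$. The policy is online, so $\alpha$ does not depend on whether the forced slots follow. Since $q(t+1)\succeq q(t)+z(t)$, the set $\mathcal R$ contains a vector $\succeq u+\alpha na$ and a vector $\succeq u-(1-\alpha)na$.

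**Its support function.** Choose positive numbers $\gamma_2,\dots,\gamma_r$ that are linearly independent over $\mathbb Q$. For $s\ge0$, put

$$\gamma(s)=(s,\gamma_2,\dots,\gamma_r),\qquad \varphi(s)=\sup_{u\in\mathcal R}\gamma(s)\cdot u.$$

The function $\varphi$ is convex, with slopes in $[0,Q]$.

Let $s_a>0$ solve $\gamma(s_a)\cdot a=0$. These points are distinct. Indeed, $s_a$ determines all the ratios $a_j/a_1$, and coprimality then determines $a$.

For $0<h<s_a$, the two vectors found above give

$$\varphi(s_a+h)\ge\gamma(s_a+h)\cdot u+\alpha nha_1,\qquad \varphi(s_a-h)\ge\gamma(s_a-h)\cdot u+(1-\alpha)nha_1.$$

Add these inequalities and take the supremum over $u$:

$$\varphi(s_a+h)+\varphi(s_a-h)-2\varphi(s_a)\ge nha_1.$$

So the slope of $\varphi$ jumps by at least $na_1$ at $s_a$. Hence $Q\ge n\sum_{a\in\mathcal A}a_1$.

**Counting.** The number $N$ of coprime pairs in $\{1,\dots,\Delta\}^2$ is at least $\Delta^2(1-\sum_{p\text{ prime}}p^{-2})\ge\Delta^2/2$. Sort these pairs by first entry. The $i$th has first entry at least $i/\Delta$, so the first entries sum to at least $N^2/(2\Delta)\ge\Delta^3/8$. Therefore

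$$Q\ge\frac{n\Delta^3(\Delta+1)^{r-2}}{8}\ge\frac{(\Delta+1)^r}{32}\,b. \qquad ∎$$

## Appendix G – Proof of Theorem 5

**The arrivals.** Let $n=\lceil8Q\rceil$. Let $J_0,J_1,\dots$ be a random walk on $\{0,\dots,n\}$ with $J_0$ uniform. It attempts the steps $\pm1$ with equal probability, and stays put if a step would leave the set. Each $J_k$ is then uniform, and each step moves with probability $n/(n+1)$.

Put $\lambda_k=J_k/n$. Block $k$ has $n$ slots, and its first $i$ slots contain $\lfloor i\lambda_k\rfloor$ arrivals. Take an even number $N$ of blocks, and let $T=Nn$.

**The online policy.** Let $q_k$ be its backlog at the start of block $k$. The service it offers in that block is at least $J_k+q_k-q_{k+1}$. Since $\mu^2\ge\lambda_k^2+2\lambda_k(\mu-\lambda_k)$, the block costs at least $n\lambda_k^2+2\lambda_k(q_k-q_{k+1})$. Summing by parts,

$$\sum_{t<T}f(t)\ge\sum_{k<N}n\lambda_k^2+2\sum_{k=1}^{N-1}(\lambda_k-\lambda_{k-1})q_k-2q_N.$$

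Condition on everything before block $k$, including $q_k$. The conditional mean of $\lambda_k-\lambda_{k-1}$ is $-1/(2n)$ if $J_{k-1}=n$, and is nonnegative otherwise. The backlog bound holds for every arrival sequence, so $\mathbb E[q_k\mathbf 1\{J_{k-1}=n\}]\le Q/(n+1)$. Thus

$$\mathbb E\sum_{t<T}f(t)\ge\mathbb E\sum_{k<N}n\lambda_k^2-\frac{NQ}{n(n+1)}-2Q. \tag{11}$$

**The competitor.** During blocks $2i$ and $2i+1$, it serves at the constant rate $(\lambda_{2i}+\lambda_{2i+1})/2$. Its cumulative net input stays in $[-\frac32,\frac12]$, so its backlog is at most $2$ by (8). The two blocks cost

$$n\lambda_{2i}^2+n\lambda_{2i+1}^2-\tfrac n2(\lambda_{2i}-\lambda_{2i+1})^2.$$

The subtracted term has mean $1/(2(n+1))$. Hence

$$\mathbb E\sum_{t<T}\hat f(t)=\mathbb E\sum_{k<N}n\lambda_k^2-\frac{N}{4(n+1)}. \tag{12}$$

Subtract (12) from (11), and use $8Q\le n\le9Q$ and $n+1\le10Q$. The expected excess is at least

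$$\frac{N}{8(n+1)}-2Q\ge\frac{T}{720\,Q^2}-2Q.$$

Some realization of the arrivals has at least this expected excess. ∎
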